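\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Graded classification of Cuntz-Pimsner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Cuntz-Pimsner rings of finitely generated systems over arbitrary coefficient rings are classified up to graded isomorphism: every graded isomorphism is a composition of moves of a single kind and their inverses. It follows that the graded Morita equivalence classes of finitely generated strongly $\Z$-graded rings are in bijection with the strong shift equivalence classes of finitely generated regular systems. The moves are shown to form a contractible complex. As an application, Leavitt path algebras of finite strongly connected graphs over an arbitrary, possibly noncommutative, unital ring are classified up to graded Morita equivalence. In particular, no tensor stabilization by a unital algebra repairs Hazrat's graded classification conjecture.
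\end{abstract}

\maketitle

\section{Introduction}

Carlsen and Ortega \cite{CO} attached a $\Z$-graded ring $\OO_{(P,Q,\psi)}(J)$ to a ring $R$, an $R$-system $(P,Q,\psi)$ and a suitable ideal $J$. Leavitt path algebras, crossed products by $\Z$ and fractional skew monoid rings all arise in this way. With Pardo they then decided from these data when the ring is simple \cite{COP}. The next question is when two sets of data give the same ring. We answer it in the graded category, for arbitrary $R$ and $J$, under a finiteness hypothesis which cannot be omitted.

We define one move, called \emph{splitting}, and prove that splittings and their inverses generate all graded isomorphisms (Theorem \ref{thm:iso}). Together with Morita equivalences of the coefficient rings they generate homogeneous Morita equivalence (Theorem \ref{thm:morita}). For regular systems this means that graded Morita equivalence of the rings is strong shift equivalence of the bimodules (Theorem \ref{thm:sse}). Every finitely generated strongly $\Z$-graded ring comes from such a system, so all of these rings are covered (Corollary \ref{cor:all}). We also find the relations among splittings, by showing that they span a contractible complex (Theorem \ref{thm:complex}).

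The model for these results is Williams's classification of shifts of finite type \cite{Wi}, and for Theorem \ref{thm:complex} it is Wagoner's complex of Markov partitions \cite{Wa}. The closest earlier work is that of Bilich and Dor-On \cite{BD}. They proved that the Leavitt path algebras over a field of two finite graphs without sinks or sources are graded Morita equivalent exactly when the adjacency matrices are strong shift equivalent. By the examples of Kim and Roush \cite{KR}, this disproved Hazrat's conjecture \cite{Ha}. The main idea of Proposition \ref{prop:chain} below, intersecting a fixed stage of one filtration with all stages of another, is theirs. They use it for finite-dimensional algebras and the relation $1=\sum ee^*$. We show that condition (FS) alone is enough.

Allowing infinite-dimensional coefficients gives new information even about graphs. If $E$ and $F$ are strongly connected and $L_\Lambda(E)$ and $L_{\Lambda'}(F)$ are graded Morita equivalent for \emph{any} non-zero unital rings $\Lambda$ and $\Lambda'$, then the edge shifts of $E$ and $F$ are conjugate (Theorem \ref{thm:leavitt}). This holds also for coefficient rings which destroy the graded Grothendieck group.

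For regular $C^*$-correspondences, Muhly, Pask and Tomforde \cite{MPT} showed that strong shift equivalence implies Morita equivalence of the Cuntz-Pimsner algebras. Relations lying between shift equivalence and strong shift equivalence are studied in \cite{CDE} and \cite{LE}. The point of view that a system is a piece of a given graded ring is taken from \cite{CFHL}.

Two limitations should be stated. Like Williams's theorem, ours is a classification by moves and gives no algorithm. It is also a graded theorem: the ungraded classification problem, and in particular the question from \cite{ALPS} about the sign of the determinant, is not settled here.

\subsection*{Contents}
Section \ref{sec:prelim} introduces frames, which are the ways of presenting a graded ring as a relative Cuntz-Pimsner ring. Section \ref{sec:iso} treats graded isomorphism, Section \ref{sec:morita} Morita equivalence, and Section \ref{sec:sse} strong shift equivalence. The complex of splittings is studied in Section \ref{sec:aut}. Section \ref{sec:leavitt} contains the application to Leavitt path algebras.

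\subsection*{Notation and conventions}
We fix a commutative unital ring $k$. Algebras, bimodules, maps and equivalences are $k$-linear, so that $k=\Z$ is the case of rings. Algebras need not be unital unless we say so. For subsets $X,Y$ of an algebra, $XY$ is the $k$-span of the products $xy$. Graded means $\Z$-graded, and $A_n$ is the component of degree $n$ of $A$. Matrix algebras are graded by $M_n(A)_i=M_n(A_i)$.

\section{Preliminaries}\label{sec:prelim}

Here we recall what we need from \cite{CO} and describe all frames which contain a given one.

An \emph{$R$-system} $(P,Q,\psi)$ consists of two $R$-bimodules and a bimodule map $\psi:P\otimes_RQ\to R$. It satisfies \emph{condition (FS)} if every finite subset of $Q$ is fixed pointwise by a finite sum of maps $x\mapsto q\psi(p\otimes x)$, and every finite subset of $P$ by a finite sum of maps $y\mapsto\psi(y\otimes q)p$. The sums of the first kind form an algebra $\mathcal F_P(Q)$. Let $\Delta$ be the left action of $R$ on $Q$. An ideal $J$ of $R$ is \emph{$\psi$-compatible} if $\Delta(J)\subseteq\mathcal F_P(Q)$, and \emph{faithful} if $J\cap\ker\Delta=0$.

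By a \emph{datum} we mean a tuple $\dd=(R,P,Q,\psi,J)$ in which the system satisfies (FS) and $J$ is faithful and $\psi$-compatible. We write $\OO(\dd)$ for $\OO_{(P,Q,\psi)}(J)$. We use the following facts; see \cite[Section 3, in particular Proposition 3.28 and Theorem 3.29]{CO}.
\begin{itemize}
\item[(CO1)] The algebra $\OO(\dd)$ is graded. It is generated by copies of $R$, $P$ and $Q$ in degrees $0$, $-1$ and $1$, with $pq=\psi(p\otimes q)$. Left multiplication on $Q$ identifies $QP$ with $\mathcal F_P(Q)$, and $J=R\cap QP$.
\item[(CO2)] Suppose that a graded algebra $A$ is generated in this way by a copy of a system satisfying (FS). Then $J=R\cap QP$ is faithful and $\psi$-compatible, and the natural map $\OO_{(P,Q,\psi)}(J)\to A$ is a graded isomorphism.
\end{itemize}

\begin{definition}\label{def:frame}
A \emph{frame} of a graded algebra $A$ is a triple $\FF=(R,P,Q)$ such that
\begin{enumerate}
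\item $R$ is a subalgebra of $A_0$, the submodules $P\subseteq A_{-1}$ and $Q\subseteq A_1$ are $R$-bimodules, and $PQ\subseteq R$;
\item $R\cup P\cup Q$ generates $A$;
\item for finite sets $X\subseteq Q$ and $Y\subseteq P$ there are $\theta,\theta'\in QP$ with $\theta x=x$ for $x\in X$ and $y\theta'=y$ for $y\in Y$.
\end{enumerate}
We call $R$ the \emph{coefficient algebra}. Frames are ordered by componentwise inclusion.
\end{definition}

By (CO1), $\OO(\dd)$ has a \emph{standard frame}. By (CO2), a frame of $A$ defines a datum $\dd$, with $J=R\cap QP$, and a graded isomorphism $\OO(\dd)\to A$ which takes the standard frame to the given one.

For the rest of the section, fix a frame $\FF=(R,P,Q)$ of $A$. Condition (3) gives $Q=QR$ and $P=RP$. Since $PQ\subseteq R$, the algebra $A$ is spanned by $R$ and the sets $Q^iP^j$ with $i+j\ge1$. Put
\[
R_n=R+QP+\dots+Q^nP^n .
\]
Then
\begin{equation}\label{eq:span}
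A_0=\bigcup_nR_n=R+QA_0P,\qquad A_1=QA_0,\qquad A_{-1}=A_0P .
\end{equation}
Applying (3) once more, we get
\begin{equation}\label{eq:recover}
a\in Q(Pa),\qquad b\in Q(PbQ)P,\qquad c\in(cQ)P
\end{equation}
for $a\in A_1$, $b\in QA_0P$ and $c\in A_{-1}$. Indeed, $a=\theta a$, $b=\theta b\theta'$ and $c=c\theta'$ for suitable $\theta,\theta'\in QP$.

Call a subalgebra $K$ of $A_0$ \emph{admissible} if $R\subseteq K$ and $PKQ\subseteq K$.

\begin{prop}\label{prop:frames}
The map $K\mapsto\FF_K=(K,KP,QK)$ is an order isomorphism from the admissible subalgebras onto the frames which contain $\FF$. It takes intersections to componentwise intersections.
\end{prop}

\begin{proof}
Let $K$ be admissible. By \eqref{eq:recover},
\begin{equation}\label{eq:QK}
QK=\{a\in A_1\mid Pa\subseteq K\},\qquad KP=\{c\in A_{-1}\mid cQ\subseteq K\}.
\end{equation}
As $PKQ\subseteq K$, it follows that $KQ\subseteq QK$ and $PK\subseteq KP$. So $QK$ and $KP$ are $K$-bimodules. They contain $Q$ and $P$, and $(KP)(QK)\subseteq K$. Condition (3) for $\FF_K$ holds with elements of $QP$. Thus $\FF_K$ is a frame containing $\FF$.

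Conversely, let $(K,P',Q')$ be a frame containing $\FF$. Then $PKQ\subseteq P'Q'\subseteq K$, so $K$ is admissible. We have $QK\subseteq Q'$ and $PQ'\subseteq K$, so $Q'=QK$ by \eqref{eq:QK}. In the same way $P'=KP$. The last assertion follows from \eqref{eq:QK}.
\end{proof}

\begin{lemma}\label{lem:hat}
For an admissible $K$ put $\widehat K=\{a\in A_0\mid PaQ\subseteq K\}$. Then
\[
\widehat K=R+QKP=K+QKP,
\]
and $\widehat K$ is admissible. The operation $K\mapsto\widehat K$ commutes with intersections.
\end{lemma}

\begin{proof}
Clearly $R+QKP\subseteq K+QKP\subseteq\widehat K$. Let $a\in\widehat K$. By \eqref{eq:span} we can write $a=r+b$ with $r\in R$ and $b\in QA_0P$. Then $PbQ\subseteq K$, so $b\in QKP$ by \eqref{eq:recover}. This proves the equalities. The set $R+QKP$ is a subalgebra, and $P\widehat KQ\subseteq K\subseteq\widehat K$. The last assertion is immediate from the definition.
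\end{proof}

In particular $R_{n+1}=\widehat{R_n}$, and every $R_n$ is admissible. We write $\FF[n]$ for $\FF_{R_n}$. Since $K+(QK)(KP)=\widehat K$, Proposition \ref{prop:frames} gives
\begin{equation}\label{eq:next}
\FF_K[1]=\FF_{\widehat K}.
\end{equation}
Hence $\FF[m][n]=\FF[m+n]$, and $\FF\subseteq\GG$ implies $\FF[n]\subseteq\GG[n]$. By \eqref{eq:span}, every finite subset of $A_0\cup A_{-1}\cup A_1$ lies in $\FF[n]$ for large $n$.

\section{Splittings and graded isomorphisms}\label{sec:iso}

This section defines the basic move and proves that it generates all graded isomorphisms.

\begin{definition}
A frame $\GG$ is a \emph{splitting} of $\FF$ if $\FF\subseteq\GG\subseteq\FF[1]$. A \emph{splitting of a datum} $\dd$ is the datum of a splitting of the standard frame $\FF$ of $\OO(\dd)$. The datum of $\FF[n]$ is denoted by $\dd[n]$. An \emph{iterated splitting} is the result of finitely many splittings.
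\end{definition}

A splitting $\dd'$ of $\dd$ comes with a canonical graded isomorphism $\OO(\dd')\to\OO(\dd)$.

\begin{remark}
Splittings can be written down without mentioning $\OO(\dd)$. By (CO1),
\[
R_1\cong\bigl(R\oplus\mathcal F_P(Q)\bigr)\big/\{(x,-\Delta(x))\mid x\in J\}.
\]
This algebra acts on the left of $Q$ and on the right of $P$. Every subalgebra $K$ with $R\subseteq K\subseteq R_1$ is admissible, since $PR_1Q\subseteq R$. The corresponding splitting has coefficient algebra $K$, bimodules $K\otimes_RP$ and $Q\otimes_RK$, the pairing induced by $\psi$, and ideal $K\cap\mathcal F_P(Q)$. Here $Q\otimes_RK\cong QK$ and $K\otimes_RP\cong KP$ by (FS), and $K\cap QKP=K\cap QP$ by \eqref{eq:recover}. For a finite graph without sinks and a diagonal subalgebra $K$, this is an out-splitting of the graph.
\end{remark}

\begin{prop}\label{prop:chain}
A frame $\GG$ is obtained from a frame $\FF$ by $N$ successive splittings if and only if $\FF\subseteq\GG\subseteq\FF[N]$.
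\end{prop}

\begin{proof}
Necessity follows by induction from the monotonicity of $\FF\mapsto\FF[1]$. Conversely, write $\GG=\FF_K$ with $K\subseteq R_N$ admissible, and put $K_r=K\cap R_r$. These algebras are admissible, $K_0=R$ and $K_N=K$. By Lemma \ref{lem:hat},
\[
K_r\subseteq K_{r+1}\subseteq\widehat K\cap\widehat{R_r}=\widehat{K_r}.
\]
By \eqref{eq:next}, $\FF_{K_{r+1}}$ is a splitting of $\FF_{K_r}$.
\end{proof}

\begin{definition}
A system, or a datum, is \emph{finitely generated} if there is a finite subset of $R\sqcup P\sqcup Q$ from which every element of $R$, $P$ and $Q$ is obtained by linear combinations, the product of $R$, the module actions and $\psi$.

A frame $\FF$ of $A$ is \emph{small} if for every frame $\GG$ of $A$ there is an $n$ with $\FF\subseteq\GG[n]$. A datum is small if its standard frame is.
\end{definition}

A datum is finitely generated if $R$ is a finitely generated algebra and $P$ and $Q$ are finitely generated bimodules, but this is not necessary.

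\begin{lemma}\label{lem:fg}
Finitely generated data are small, and splittings of small frames are small.
\end{lemma}

\begin{proof}
A finite generating set lies in $\GG[n]$ for some $n$, and $\GG[n]$ is closed under the operations above. If $\FF\subseteq\GG[n]$, then every splitting of $\FF$ lies in $\GG[n+1]$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\dd$ and $\dd'$ be finitely generated data, or more generally small data. The following 3 conditions are equivalent:
\begin{enumerate}
\item\label{i1} The algebras $\OO(\dd)$ and $\OO(\dd')$ are graded isomorphic.
\item\label{i2} For some $n$, the datum $\dd'[n]$ is isomorphic to an iterated splitting of $\dd$.
\item\label{i3} The data $\dd$ and $\dd'$ are joined by a finite chain of splittings, inverses of splittings and isomorphisms.
\end{enumerate}
Moreover, every graded isomorphism $\OO(\dd')\to\OO(\dd)$ is the composition of the canonical isomorphisms along such a chain.
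\end{theorem}

\begin{proof}
The implications $\eqref{i2}\Rightarrow\eqref{i3}\Rightarrow\eqref{i1}$ are clear.

$\eqref{i1}\Rightarrow\eqref{i2}$: Let $\phi:\OO(\dd')\to\OO(\dd)$ be a graded isomorphism. Let $\FF$ be the standard frame of $\OO(\dd)$, and let $\GG$ be the image under $\phi$ of the standard frame of $\OO(\dd')$. Both are small, so $\FF\subseteq\GG[n]$ and $\GG\subseteq\FF[m]$ for some $m$ and $n$. Thus
\[
\FF\subseteq\GG[n]\subseteq\FF[m+n],
\]
and $\GG[n]$ is an iterated splitting of $\FF$ by Proposition \ref{prop:chain}. The map $\phi$ restricts to an isomorphism from $\dd'[n]$ onto the datum of $\GG[n]$. The composition along the resulting chain agrees with $\phi$ on a frame, so it equals $\phi$.
\end{proof}

\begin{remark}
Smallness cannot be dropped. Over a field, the Leavitt algebra $A=L_k(1,2)$ has its standard frame, which is finite-dimensional, and the frame $(A_0,A_{-1},A_1)$, which is not. Finite-dimensionality is preserved by splittings and their inverses.
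\end{remark}

\section{Morita equivalence}\label{sec:morita}

We now add Morita equivalences of coefficient algebras to the moves.

In this section $A$ is unital. A frame is \emph{unital} if its coefficient algebra contains $1$. A datum is unital if $R$, $P$ and $Q$ are unital. Two unital graded algebras $A$ and $A'$ are \emph{homogeneously Morita equivalent} if $A\cong eM_n(A')e$, as graded algebras, for some full idempotent $e$ of $M_n(A'_0)$. This is an equivalence relation; see \cite{ART}.

Let $\FF=(R,P,Q)$ be a unital frame of $A$. Then $M_n(\FF)$ is a frame of $M_n(A)$, and $M_n(\FF)[m]=M_n(\FF[m])$.

\begin{lemma}\label{lem:corner}
Let $e$ be a full idempotent of $R$. Then $e\FF e=(eRe,ePe,eQe)$ is a frame of $eAe$, and $(e\FF e)[n]=e\FF[n]e$. The frame $e\FF e$ is small if and only if $\FF$ is small.
\end{lemma}

\begin{proof}
Write $1=\sum_{i=1}^la_ib_i$, where $a_1=b_1=e$, and where $a_i\in(1-e)Re$ and $b_i\in eR(1-e)$ for $i>1$. Inserting this sum between the factors of a product shows that $e\FF e$ generates $eAe$ and that $eQPe=(eQe)(ePe)$. Condition (3) then holds with the elements $e\theta e$ and $e\theta'e$. The frames $(e\FF e)[1]$ and $e\FF[1]e$ contain $e\FF e$ and have the same coefficient algebra, so they are equal by Proposition \ref{prop:frames}. The formula for $n$ follows by induction.

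Suppose that $e\FF e$ is small, and let $\HH$ be a frame of $A$. After replacing $\HH$ by some $\HH[m]$, we may assume that it contains all $a_i$ and $b_i$. Then $e\HH e$ is a frame, so $e\FF e\subseteq e\HH[n]e\subseteq\HH[n]$ for some $n$. Since $x=\sum_{i,j}a_i(b_ixa_j)b_j$ for all $x$, we get $\FF\subseteq\HH[n]$.

Suppose now that $\FF$ is small, and let $\GG=(S,P',Q')$ be a frame of $eAe$. As before, we may assume that $S$ contains all $b_ia_j$. Put
\[
\HH=\Bigl(\sum_{i,j}a_iSb_j,\ \sum_{i,j}a_iP'b_j,\ \sum_{i,j}a_iQ'b_j\Bigr).
\]
This triple satisfies condition (1) of Definition \ref{def:frame}. It contains $\GG$ and all $a_i$ and $b_i$, so it generates $A$. Given finitely many $q\in Q'$, choose $\theta\in Q'P'$ which fixes all the elements $b_ma_iq$. Then $\sum_ma_m\theta b_m$ fixes all $a_iqb_j$. The other half of (3) is symmetric. So $\HH$ is a unital frame, $e$ is full in its coefficient algebra, and $e\HH e=\GG$. For some $n$ we have $\FF\subseteq\HH[n]$, and then $e\FF e\subseteq\GG[n]$.
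\end{proof}

Applying the lemma to a diagonal matrix unit shows that $M_n(\FF)$ is small if $\FF$ is. We say that a unital datum is \emph{Morita equivalent} to $(R,P,Q,\psi,J)$ if it is isomorphic to
\[
\bigl(eM_n(R)e,\ eM_n(P)e,\ eM_n(Q)e,\ \psi,\ eM_n(J)e\bigr)
\]
for a full idempotent $e\in M_n(R)$, with $\psi$ extended by matrix multiplication. This is the datum of the frame $eM_n(\FF)e$.

\begin{theorem}\label{thm:morita}
Let $\dd$ and $\dd'$ be small unital data. The following 3 conditions are equivalent:
\begin{enumerate}
\item\label{m1} The algebras $\OO(\dd)$ and $\OO(\dd')$ are homogeneously Morita equivalent.
\item\label{m2} For some $m$, an iterated splitting of $\dd$ is Morita equivalent to $\dd'[m]$.
\item\label{m3} The data $\dd$ and $\dd'$ are joined by a finite chain of splittings, inverses of splittings and Morita equivalences of unital data.
\end{enumerate}
\end{theorem}

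\begin{proof}
The implications $\eqref{m2}\Rightarrow\eqref{m3}\Rightarrow\eqref{m1}$ are clear.

$\eqref{m1}\Rightarrow\eqref{m2}$: Identify $\OO(\dd)$ with $eM_n(\OO(\dd'))e$, and let $\FF$ and $\FF'$ be the standard frames. Fullness of $e$ is witnessed by finitely many elements of degree zero. So for large $l$, $e$ is a full idempotent of the coefficient algebra of $M_n(\FF'[l])$. By Lemmas \ref{lem:fg} and \ref{lem:corner}, $\GG=eM_n(\FF'[l])e$ is a small frame of $\OO(\dd)$. By the proof of Theorem \ref{thm:iso}, some $\GG[j]=eM_n(\FF'[l+j])e$ is an iterated splitting of $\FF$.
\end{proof}

\section{Strong shift equivalence}\label{sec:sse}

For strongly graded algebras the two moves merge into one, and we obtain a classification of all finitely generated strongly graded algebras.

A unital graded algebra $A$ is \emph{strongly graded} if $1\in A_1A_{-1}$ and $1\in A_{-1}A_1$. Two graded algebras are \emph{graded Morita equivalent} if there is an equivalence between their categories of graded right modules which commutes with the shift. For strongly graded algebras this is the same as homogeneous Morita equivalence \cite{ART}. Indeed, graded $A'$-modules are equivalent to $A'_0$-modules by Dade's theorem \cite{Da}, so an equivalence takes $A$ to a module induced from a progenerator over $A'_0$.

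A \emph{regular system} $(R,X)$ is a unital algebra $R$ with a unital bimodule $X$ which is a progenerator on the right and faithful on the left. It defines the datum with $Q=X$, $P=\Hom_R(X,R)$, the evaluation pairing, and $J=R$. We write $\OO(R,X)$ for its algebra.

A unital frame defines such a datum if and only if
\begin{equation}\label{eq:regular}
1\in QP\quad\text{and}\quad1\in PQ .
\end{equation}
Indeed, a relation $1=\sum x_iy_i$ with $x_i\in Q$ and $y_i\in P$ gives a dual basis for $Q$, identifies $P$ with the dual of $Q$, and shows that $aQ=0$ implies $a=0$. The relation $1\in PQ$ says that $Q$ is a generator. The converse is clear. So $\OO(R,X)$ is strongly graded, and splittings of regular systems are regular.

\begin{definition}
Two regular systems $(R,X)$ and $(S,Y)$ are \emph{elementary equivalent} if there are an $R$-$S$-bimodule $M$ and an $S$-$R$-bimodule $N$, both progenerators on the right, such that
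\[
X\cong M\otimes_SN,\qquad Y\cong N\otimes_RM
\]
as bimodules. The equivalence relation which this generates is \emph{strong shift equivalence}.
\end{definition}

\begin{theorem}\label{thm:sse}
Let $(R,X)$ and $(S,Y)$ be finitely generated, or more generally small, regular systems. The following 2 conditions are equivalent:
\begin{enumerate}
\item\label{s1} The algebras $\OO(R,X)$ and $\OO(S,Y)$ are graded Morita equivalent.
\item\label{s2} The systems $(R,X)$ and $(S,Y)$ are strong shift equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
$\eqref{s1}\Rightarrow\eqref{s2}$: By Theorem \ref{thm:morita}\eqref{m2} it is enough to see that splittings and Morita equivalences of regular systems are elementary equivalences. A splitting of $(R,X)$ has the form $(K,X\otimes_RK)$ with $R\subseteq K\subseteq\End_R(X)$. Here we take $M=K$ and $N=X$. A Morita equivalent system has the form $(S,W\otimes_RX\otimes_RW^{-1})$ for an invertible $S$-$R$-bimodule $W$. Here we take $M=W^{-1}$ and $N=W\otimes_RX$.

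$\eqref{s2}\Rightarrow\eqref{s1}$: We may assume that there is an elementary equivalence $(M,N)$. Put $K=\End_S(M)$ and $M^*=\Hom_S(M,S)$, so that $M$ is an invertible $K$-$S$-bimodule with inverse $M^*$.

The map $K\to\End_R(X)$ given by $f\mapsto f\otimes1$ is injective. Indeed, if $f\otimes1=0$, then $\varphi(f(m))N=0$ for all $m\in M$ and $\varphi\in M^*$. The algebra $S$ acts faithfully on $N$ because it does so on $Y$. As $M$ is projective, $f=0$.

Thus $R\subseteq K\subseteq\End_R(X)$, and $K$ defines a splitting of $(R,X)$. Its bimodule is
\[
X\otimes_RK\cong M\otimes_SN\otimes_RM\otimes_SM^*\cong M\otimes_SY\otimes_SM^* .
\]
So this splitting is Morita equivalent to $(S,Y)$, and \eqref{s1} follows. Smallness was not used in this direction, so the intermediate systems of a chain are unrestricted.
\end{proof}

\begin{cor}\label{cor:all}
The assignment $(R,X)\mapsto\OO(R,X)$ induces a bijection from the strong shift equivalence classes of finitely generated regular systems onto the graded Morita equivalence classes of finitely generated strongly graded algebras.
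\end{cor}

\begin{proof}
A generating set of the system generates the algebra. By Theorem \ref{thm:sse}, only surjectivity remains.

Let $A$ be finitely generated and strongly graded. Choose $x_i,x'_j\in A_1$ and $y_i,y'_j\in A_{-1}$ with $\sum x_iy_i=\sum y'_jx'_j=1$. Using $a=\sum x_i(y_ia)$ and $a=\sum(ax_i)y_i$ repeatedly, we find a finite generating set $\Omega\subseteq A_0\cup A_{-1}\cup A_1$ which contains $1$ and the chosen elements. Take the smallest triple which contains $\Omega$ and satisfies condition (1) of Definition \ref{def:frame}. It satisfies \eqref{eq:regular}, so it is a frame, and its system is regular and finitely generated.
\end{proof}

Two square matrices over the non-negative integers are \emph{strong shift equivalent} if they are joined by a chain of steps $UV\sim VU$ with $U$ and $V$ non-negative integer matrices. Let $k$ be a field and let $R$ be finite-dimensional. We write $A(R,X)$ for the matrix of the functor $-\otimes_RX$ with respect to the indecomposable projective right $R$-modules.

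\begin{cor}\label{cor:fd}
Let $k$ be a field, and let $(R,X)$ and $(S,Y)$ be regular systems with $R$ and $S$ finite-dimensional. If $\OO(R,X)$ and $\OO(S,Y)$ are graded Morita equivalent, then $A(R,X)$ and $A(S,Y)$ are strong shift equivalent. The same holds after any extension of $k$.
\end{cor}

\begin{proof}
The chain produced in Theorem \ref{thm:sse} consists of finite-dimensional systems, and it can be tensored with any field extension. For each elementary equivalence $(M,N)$ in it, the functors $-\otimes M$ and $-\otimes N$ preserve finitely generated projective modules. Their matrices are the required $U$ and $V$.
\end{proof}

For $R=k^{E^0}$ and $S=k^{F^0}$ this is the main implication of \cite{BD}, for $k$-linear equivalences.

\section{The complex of splittings}\label{sec:aut}

Theorem \ref{thm:iso} gives generators for the graded isomorphisms. This section gives the relations.

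Let $A$ be a graded algebra which has a small frame. Let $\mathcal W(A)$ be the simplicial complex whose vertices are the small frames of $A$ and whose simplices are the chains
\[
\GG_0\subseteq\GG_1\subseteq\dots\subseteq\GG_d\subseteq\GG_0[1].
\]
Its edges are the splittings.

\begin{theorem}\label{thm:complex}
The complex $\mathcal W(A)$ is contractible. The group of graded automorphisms of $A$ acts on it, the stabilizer of a vertex is the automorphism group of its datum, and every finite subgroup fixes a vertex.
\end{theorem}

\begin{proof}
Let $f$ be an order preserving map from the vertices of a subcomplex to the vertices of $\mathcal W(A)$. Suppose that for each simplex $\GG_0\subseteq\dots\subseteq\GG_d$ of the subcomplex and each $i$, the frames
\begin{equation}\label{eq:prism}
f(\GG_0),\dots,f(\GG_i),\GG_i,\dots,\GG_d
\end{equation}
span a simplex. Then the standard triangulation of a prism gives a homotopy from the inclusion to $f$. We use this twice.

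First let $f(\GG)=\GG[1]$. The frames \eqref{eq:prism} form the chain
\[
\GG_i\subseteq\dots\subseteq\GG_d\subseteq\GG_0[1]\subseteq\dots\subseteq\GG_i[1],
\]
which is a simplex. Fix a small frame $\FF=(R,P,Q)$, and let $\mathcal W_N$ be the full subcomplex on the frames between $\FF$ and $\FF[N]$. By smallness, a power of $f$ takes any given finite subcomplex into some $\mathcal W_N$.

Next, for $N\ge1$, define $f:\mathcal W_N\to\mathcal W_{N-1}$ by $f(\FF_K)=\FF_{K\cap R_{N-1}}$. Consider a simplex of $\mathcal W_N$ with coefficient algebras $K_0\subseteq\dots\subseteq K_d$. The frames \eqref{eq:prism} increase in the order listed, and by Lemma \ref{lem:hat}
\[
K_d\subseteq\widehat{K_0}\cap R_N=\widehat{K_0\cap R_{N-1}} .
\]
So they span a simplex. Since $\mathcal W_0$ is a point, every finite subcomplex is null-homotopic in $\mathcal W(A)$. Hence $\mathcal W(A)$ is contractible.

The description of the stabilizers follows from (CO2). Finally, let $\Gamma$ be a finite group of graded automorphisms. The frames $\gamma(\FF)$, $\gamma\in\Gamma$, are small, so they all lie in some $\FF[n]$. By Proposition \ref{prop:frames} there is a smallest frame which contains them all. It is $\Gamma$-invariant, and it is small because it lies in $\FF[n]$.
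\end{proof}

In particular, any two chains of splittings and inverse splittings between the same two small frames differ by moves across triangles of $\mathcal W(A)$. Also, every graded action of a finite group on $\OO(\dd)$, with $\dd$ small, comes from an action on an iterated splitting of $\dd$.

\section{Leavitt path algebras over arbitrary rings}\label{sec:leavitt}

We end by showing that the edge shift of a strongly connected graph can be read off from its Leavitt path algebra over any ring. Equivalences in this section are only assumed to be additive.

Let $E$ be a finite strongly connected graph with at least one edge, and let $A_E$ be its adjacency matrix. For a unital ring $\Lambda$, put $L_\Lambda(E)=\Lambda\otimes_\Z L_\Z(E)$, with $\Lambda$ in degree zero. The $\Lambda$-spans of the vertices, the ghost edges and the edges form a frame $\FF$ satisfying \eqref{eq:regular}. Its system is $(\Lambda^{E^0},\Lambda^{E^1})$. This system need not be finitely generated.

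\begin{lemma}\label{lem:small}
The frame $\FF$ is small.
\end{lemma}

\begin{proof}
Let $\GG$ be a frame. Choose $n$ such that $\GG[n]=(S,P',Q')$ contains all vertices, edges and ghost edges. Let $\lambda\in\Lambda$ and $v\in E^0$. For some $l$, the element $\lambda$ lies in the coefficient algebra $S_l$ of $\GG[n+l]$. Choose a path $\mu$ of length $l$ with range $v$. By Lemma \ref{lem:hat},
\[
\lambda v=\mu^*\lambda\mu\in(P')^lS_l(Q')^l\subseteq S .
\]
Hence $\FF\subseteq\GG[n]$.
\end{proof}

\begin{theorem}\label{thm:leavitt}
Let $E$ and $F$ be finite strongly connected graphs, each with at least one edge. The following 3 conditions are equivalent:
\begin{enumerate}
\item\label{l1} The matrices $A_E$ and $A_F$ are strong shift equivalent, that is, the edge shifts of $E$ and $F$ are conjugate.
\item\label{l2} For every unital ring $\Lambda$, the rings $L_\Lambda(E)$ and $L_\Lambda(F)$ are graded Morita equivalent.
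\item\label{l3} There are non-zero unital rings $\Lambda$ and $\Lambda'$ such that $L_\Lambda(E)$ and $L_{\Lambda'}(F)$ are graded Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
$\eqref{l1}\Rightarrow\eqref{l2}$: By Williams's theorem \cite[Chapter 7]{LM}, the chain of matrices can be chosen without zero rows or columns. The factors $U$ and $V$ then have none either. A matrix $U$ defines the bimodule whose $(v,w)$-component is $\Lambda^{U_{vw}}$. These bimodules give a strong shift equivalence of systems, and Theorem \ref{thm:sse} applies.

$\eqref{l2}\Rightarrow\eqref{l3}$ is trivial.

$\eqref{l3}\Rightarrow\eqref{l1}$: Put $A=L_\Lambda(E)$ and $A'=L_{\Lambda'}(F)$, and identify $A$ with $eM_n(A')e$ for a full idempotent $e$ of $M_n(A'_0)$. Let $\FF$ and $\FF'$ be the frames described above.

\emph{Step 1: reduction to simple coefficients.}
Let $H$ be a graded ideal of $A$, and put $I_v=\{\lambda\in\Lambda\mid\lambda v\in H\}$. For an edge $f$ we have $\lambda r(f)=f^*(\lambda s(f))f$, so $I_{s(f)}\subseteq I_{r(f)}$. As $E$ is strongly connected, all $I_v$ equal one ideal $I$.

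An element $a\in H\cap A_0$ can be written as $\sum\lambda_{\mu\nu}\mu\nu^*$, where the paths all have the same length and $r(\mu)=r(\nu)$. Then $\lambda_{\mu\nu}r(\mu)=\mu^*a\nu\in H$, so $\lambda_{\mu\nu}\in I$. Since $A$ is strongly graded, $H$ is generated by $H\cap A_0$, and hence by $I$.

So the quotients of $A$ by maximal graded ideals are the rings $L_{\Lambda/I}(E)$ with $I$ maximal, and likewise for $A'$. The map $H'\mapsto eM_n(H')e$ matches the graded ideals of $A'$ with those of $A$. Passing to quotients, we may assume that $\Lambda$ and $\Lambda'$ are simple.

\emph{Step 2: the centre.}
Let $z\in A_0$ be central in $A$. For a long path $\mu$ with range $v$ we have $zv=\mu^*z\mu\in\Lambda v$. Since $z$ commutes with the edges and with $\Lambda$, it lies in the centre of $\Lambda$. The same holds for $A'$. The map $z\mapsto ze$ is a graded isomorphism between the centres of $A'$ and $A$. It therefore identifies the centres of $\Lambda'$ and $\Lambda$ with one field, which we call $k$. From now on $\otimes$ means $\otimes_k$, so that $A=\Lambda\otimes L_k(E)$.

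\emph{Step 3: a common frame.}
By Lemma \ref{lem:small} and the proof of Theorem \ref{thm:morita}, there is an $m$ such that $\GG=eM_n(\FF'[m])e$ is an iterated splitting of $\FF$. Write $\GG=(C,P',Q')$.

Let $n_w$ be the number of paths in $F$ of length $m$ with range $w$. The coefficient algebra of $\FF'[m]$ is $\prod_{w\in F^0}M_{n_w}(\Lambda')$, and its component of degree one is the bimodule $\bigoplus_{f\in F^1}M_{n_{s(f)}\times n_{r(f)}}(\Lambda')$. Passing to matrices and to a full corner, we find the following.
\begin{itemize}
\item[(a)] $C=\prod_{w\in F^0}C_w$, where $C_w$ is simple, with unit $1_w$ and centre $k1_w$.
\item[(b)] $1_wQ'1_{w'}$ is a direct sum of $(A_F)_{ww'}$ invertible $C_w$-$C_{w'}$-bimodules.
\end{itemize}

\emph{Step 4: cancelling $\Lambda$.}
We use two standard facts about a simple unital ring $\Lambda$ with centre $k$ and a vector space $V$. Every $\Lambda$-subbimodule of $\Lambda\otimes V$ has the form $\Lambda\otimes W$ for a unique subspace $W$. The elements of $\Lambda\otimes V$ which commute with $\Lambda$ are those of $1\otimes V$.

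The algebra $C$ contains $\Lambda$ and lies in the coefficient algebra of some $\FF[N]$. So $C=\Lambda\otimes K$ for a finite-dimensional subalgebra $K$ of $L_k(E)_0$, which is admissible for the standard frame of $L_k(E)$. By Proposition \ref{prop:frames}, $K$ defines a regular system $(K,Y)$ with
\[
\OO(K,Y)\cong L_k(E),\qquad Q'=\Lambda\otimes Y .
\]
The idempotents $1_w$ commute with $\Lambda$, so they belong to $K$. Thus $K=\prod_wK_w$ with $C_w=\Lambda\otimes K_w$. By (a), each $K_w$ is a central simple $k$-algebra.

\emph{Step 5: the matrix of $(K,Y)$.}
Fix $w$ and $w'$. The algebra $K_w\otimes K_{w'}^{\mathrm{op}}$ is simple and finite-dimensional. So $1_wY1_{w'}\cong T^b$ for some $b\ge0$, where $T$ is its simple module. By the first fact in Step 4, $\Lambda\otimes T$ is a simple $C_w$-$C_{w'}$-bimodule. Invertible bimodules between simple rings are also simple. Comparing with (b), we get $b=(A_F)_{ww'}$.

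If $b>0$, the same comparison shows that $\Lambda\otimes T$ is invertible. Then the map
\[
\Lambda\otimes K_w\to\End_{C_{w'}}(\Lambda\otimes T)=\Lambda\otimes\End_{K_{w'}}(T)
\]
is bijective. Hence $K_w\cong\End_{K_{w'}}(T)$, and $T$ is invertible.

Over an algebraic closure $\bar k$ of $k$, each $K_w$ becomes a matrix algebra and these bimodules $T$ stay invertible. Therefore $A(\bar k\otimes K,\bar k\otimes Y)=A_F$. The system $(\bar k^{E^0},\bar k^{E^1})$ has matrix $A_E$. Since $\OO(K,Y)\cong L_k(E)$ as graded $k$-algebras, Corollary \ref{cor:fd} gives \eqref{l1}.
\end{proof}

Kim and Roush \cite{KR} found primitive matrices which are shift equivalent but not strong shift equivalent. Shift equivalent matrices give Leavitt path algebras with isomorphic ordered graded Grothendieck groups (see \cite{BD}). Theorem \ref{thm:leavitt} thus has the following consequence.

\begin{cor}
There are finite primitive graphs $E$ and $F$ with the following property. For every field $k$, the ordered graded Grothendieck groups of $L_k(E)$ and $L_k(F)$ are isomorphic, but there are no non-zero unital $k$-algebras $\Lambda$ and $\Lambda'$, placed in degree zero, for which $\Lambda\otimes L_k(E)$ and $\Lambda'\otimes L_k(F)$ are graded Morita equivalent.
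\end{cor}

This applies for example when $\Lambda=\Lambda'$ is an infinite tensor product of matrix algebras, or of copies of $L_k(1,2)$. By contrast, the graph $C^*$-algebras of $E$ and $F$ are equivariantly stably isomorphic \cite{BK}.

\begin{remark}
The coefficient ring, unlike the shift, is not determined. Let $\mathbb H$ be the real quaternions. Then $\mathbb H\otimes_{\mathbb H}\mathbb H\cong\mathbb R^4$ and $\mathbb H\otimes_{\mathbb R}\mathbb H\cong\mathbb H^4$ as bimodules. By Theorem \ref{thm:sse}, $L_{\mathbb R}(1,4)$ and $L_{\mathbb H}(1,4)$ are graded Morita equivalent.
\end{remark}

\end{document}
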